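# A Short Proof of the Convergence Rate for Gradient Outer Product Estimation with Mondrian Forests

Claude

*Autonomous unpublished manuscript*

**Abstract.** The TrIM algorithm of Baptista, O'Reilly and Xie estimates the expected gradient outer product (EGOP) of a regression function from difference quotients of a Mondrian forest. We give a short, self-contained proof of their main theorem, the convergence rate of this estimator. The proof uses summation by parts and the law of a single Mondrian cell. It treats all Hölder exponents at once, and it squares the known rate for exponents up to $1/2$. We also examine their second theorem, on a forest grown after transforming the inputs by the estimated EGOP. A noiseless example shows that this theorem is false as stated. We prove that its rates hold once a small multiple of the identity is added to the transformation.

## 1. Introduction

Regression with many covariates is feasible when the response depends on only a few linear combinations of them. The expected gradient outer product (EGOP) of the regression function identifies these combinations, so an estimate of it can tell a prediction method where to place its resolution.

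Baptista, O'Reilly and Xie [1] build such a method from Mondrian forests [7, 12]. Their Transformed Iterative Mondrian (TrIM) algorithm fits a forest, estimates the EGOP from its difference quotients, and fits a second forest to inputs transformed by the estimate. Their main result, [1, Theorem 4], is a convergence rate for the EGOP estimate. Its proof combines a risk bound at shifted inputs, the pointwise bias calculation of [8], first and second moment bounds for the gradient error, and matrix concentration.

We prove this theorem in full, for the same estimator and under the same assumptions, by a shorter route (Theorem 1 and Appendix A). The error of an outer product has a quadratic part and a linear part. The quadratic part is controlled by the ordinary $L^2$ risk of the forest, because Lebesgue measure is translation invariant. The linear part is an integral, and moving the difference quotient onto the other factor shows that it obeys the same bound. The forest risk comes from locating the midpoint of a cell.

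The argument also closes a gap. When the gradient has Hölder exponent $\beta\in(1/2,1)$, the bound in [1, Proposition 14] contains a term $t^\beta$, with $t$ the step size, that exceeds the announced rate. Our bound yields the announced rate in this range too.

The second result of [1], its Theorem 7, bounds the risk of the second forest. It cannot be proved as stated, because Proposition 4 below is a counterexample. Theorem 3 recovers its rates for a regularized transformation. Neither result is needed for Theorem 1.

### 1.1 Related Work

Estimation of the EGOP goes back to Samarov [13]. The difference quotient estimator is due to Trivedi et al. [14], and Yuan et al. [15] obtain parametric rates for a smoothed variant when the input density is known. Integration by parts is a classical tool for averages of derivatives [11]. That smoothing biases a quadratic functional only at twice the Hölder order is familiar from [2, 4]. We use discrete forms of both ideas.

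The law of a Mondrian cell, the mean number of cells and the forest risk bound are due to Mourtada, Gaïffas and Scornet [8]. We reprove what we need. In doing so we borrow from O'Reilly and Tran [10] the use of cell symmetry and the comparison with a Poisson tessellation. Counting cells by integrating their inverse volume is a standard device; see [3] for a recent use.

For the second forest, [1] relies on the bounds of O'Reilly [9] for oblique tessellations. We use a covering argument instead. Adding a multiple of the identity to an estimated gradient matrix is an idea from Hristache et al. [6].

### 1.2 Outline

Section 2 defines the model and the EGOP estimator, and Section 3 describes the second forest. Section 4 states the results and Section 5 concludes. Appendix A proves the main theorem. Appendices B and C treat the second forest.

## 2. Regression setting and notation

Let $K=[0,1]^d$. We observe $n$ independent copies of $(X,Y)$, where $X$ has law $\mu$ and
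$$Y=f(X)+\varepsilon,\qquad \mathbb E[\varepsilon\mid X]=0,\qquad \operatorname{Var}(\varepsilon\mid X)=\sigma^2<\infty .$$
We write $|\cdot|$ for the Euclidean norm, $\|\cdot\|$ for the operator norm, and $\|\cdot\|_2$ for the norm of $L^2(\mathbb R^d)$. The assumptions are those of [1].

**Assumption 1.** The law $\mu$ is supported on $K$ and has a density $p$ that is positive and Lipschitz on $K$.

**Assumption 2.** For some $L>0$ and $\beta\in(0,1]$, we have $|\nabla f(x)|\le L$ and $|\nabla f(x)-\nabla f(y)|\le L|x-y|^\beta$ for all $x,y\in\mathbb R^d$.

**Assumption 3** (second forest only). The function $f$ depends on $x$ only through its projection onto a subspace $S$ of dimension at most $s$, where $1\le s\le d$.

Put $\gamma=\min\{\beta,1/2\}$. Since $\nabla f$ is bounded, it is also $\gamma$-Hölder. Constants in $\lesssim$, $\asymp$ and $O(\cdot)$ may depend on $d,\beta,f,p,\sigma$ and on the constants in the prescribed parameter scalings.

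### 2.1 Random forest regression

A Mondrian partition of a box $W$ with lifetime $\lambda$ is grown from $\{W\}$ during the time interval $[0,\lambda]$. Each current box is cut perpendicular to axis $j$ at a rate equal to its $j$th side length, at a uniform position, independently of the other boxes.

Given a partition, let $Z_x$ be the cell containing $x$ and $N(x)$ the number of training inputs in it. The tree estimate at $x$ is the average of the corresponding responses, or $0$ if $N(x)=0$. The forest $\hat f$ is the average of $M$ trees built on independent Mondrian partitions of $K$, drawn independently of the data. As in the proofs of [1], a point outside $K$ lies in no occupied cell.

### 2.2 Estimation of the expected gradient outer product

The EGOP is $H=\int\nabla f\,\nabla f^T\,d\mu$. For a step size $t\in(0,1]$, put
$$\Delta_jh(x)=\frac{h(x+te_j)-h(x-te_j)}{2t}.$$
Let $E_j$ be the set of $x\in K$ such that $x+te_j$ and $x-te_j$ both lie in occupied cells of some tree. With an independent sample $x_1,\dots,x_n$ from $\mu$, the estimator is
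$$G_j=\mathbf 1_{E_j}\,\Delta_j\hat f,\qquad G=(G_1,\dots,G_d)^T,\qquad \hat H_n=\frac1n\sum_{i=1}^nG(x_i)G(x_i)^T .$$
The definition in [1] does not say whether the cells must be occupied in some tree or in every tree. The remark after Theorem 1 covers the second reading.

## 3. The transformed forest

Let $\|\cdot\|_{2,1}$ be the sum of the Euclidean norms of the columns of a matrix. When $H\ne0$, define
$$A=\frac{d\,H}{\|H\|_{2,1}},\qquad A_n=\frac{d\,\hat H_n}{\|\hat H_n\|_{2,1}},$$
with $A_n=0$ if $\hat H_n=0$.

Given a matrix $T$, take a fresh sample of size $n$ and map its inputs by $T$. Fit a Mondrian forest with lifetime $\lambda'$ and $M'$ trees on a box containing $TK$, and let $\hat f_T(x)$ be its prediction at $Tx$. The risk $\mathcal R(T)$ is the expectation of $\int(\hat f_T-f)^2d\mu$ over the fresh sample and the new partitions, with $T$ held fixed. The honest one-step TrIM forest of [1] is $\hat f_{A_n}$.

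## 4. Theoretical Results

The first result contains [1, Theorem 4].

**Theorem 1.** *Under Assumptions 1 and 2, for all $n,M\ge1$, $\lambda\ge1$ and $t\in(0,1]$,*
$$\mathbb E\|\hat H_n-H\|\lesssim t^{2\gamma}+\frac1{t^2}\left(\frac{\lambda^d}{n}+\frac1{\lambda^{2+2\gamma}}+\frac1{M\lambda^2}\right).\tag{1}$$
*In particular, let $\lambda\asymp n^{1/(d+2+2\gamma)}$ and $M\gtrsim\lambda$.*

1. *If $\beta\le1/2$ and $t\asymp n^{-1/(d+2+2\beta)}$, then $\mathbb E\|\hat H_n-H\|\lesssim n^{-2\beta/(d+2+2\beta)}$.*
2. *If $\beta>1/2$ and $t\asymp n^{-3/(4d+12)}$, then $\mathbb E\|\hat H_n-H\|\lesssim n^{-3/(4d+12)}$.*

These are the parameter choices of [1], where the stated rate is
$$\rho_n=\begin{cases}n^{-\beta/(d+2+2\beta)},&\beta\le1/2,\\ n^{-3/(4d+12)},&\beta>1/2.\end{cases}$$
Part 1 gives $\rho_n^2$ and part 2 gives $\rho_n$. For $\beta>1/2$, the choice $t\asymp1/\lambda$ in (1) gives the better rate $n^{-1/(d+3)}$.

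**Remark.** If $E_j$ requires occupied cells in every tree, the same proof gives (1) with the extra term $M\lambda^d/n$. All the rates then hold for $\lambda\lesssim M\lesssim\lambda^2$. Some upper limit on $M$ is unavoidable under that reading, since $G(x)$ eventually vanishes as $M\to\infty$ with the data fixed.

The same rates pass to the normalized matrix, as in [1, Corollary 5].

**Corollary 2.** *If $H\neq0$, then $\mathbb E\|A_n-A\|\lesssim\mathbb E\|\hat H_n-H\|$.*

We turn to the second forest. Fix $\delta\in[0,1)$ and put
$$\epsilon_n=\rho_n^{1-\delta},\qquad \lambda'\asymp\big(n/\epsilon_n^{\,d-s}\big)^{1/(d+2)}.\tag{2}$$
In this notation, [1, Theorem 7] asserts that $\mathcal R(A_n)\lesssim(\lambda')^{-2}$ with probability at least $1-C\rho_n^\delta$, provided $M'\gtrsim\lambda'$. We obtain the same lifetime, rate and probability after regularization.

**Theorem 3.** *Suppose Assumptions 1–3 hold and $H\ne0$. Compute $A_n$ with the parameters in parts 1 and 2 of Theorem 1, and choose $\lambda'$ as in (2). For any $M'\ge1$, with probability at least $1-C\rho_n^\delta$,*
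$$\mathcal R(A_n+\epsilon_nI)\lesssim(\lambda')^{-2}\asymp n^{-2/(d+2)}\,\rho_n^{\,2(1-\delta)(d-s)/(d+2)}.$$

The regularization cannot simply be removed.

**Proposition 4.** *Let $d=2$, $s=1$, $\beta=1/36$, $\sigma=0$, and let $\mu$ be uniform. Take $\lambda=n^{1/(4+2\beta)}$, $t=1/\lambda$, $M=\lceil\lambda\rceil$, $\lambda'$ as in (2), and any $M'$. There is a function $f$ satisfying Assumptions 2 and 3, with $H\ne0$, such that along a sequence of sample sizes, with probability tending to one,*
$$\mathcal R(A_n)\gtrsim\lambda^{-1.85},\qquad\text{whereas}\qquad(\lambda')^{-2}\lesssim\lambda^{-2}.$$

For $\delta>0$ this contradicts [1, Theorem 7]. The proof given there quotes from [9] a bias bound governed by the $s$th singular value of $P_SA_n$, where $P_S$ is the projection onto $S$. The width of a cell along $S$ is instead governed by $\|A_n^{-1}P_S\|/\lambda'$. This can be much larger than $1/\lambda'$ even when $A_n$ is close to $A$.

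## 5. Conclusion and Future Directions

The EGOP rate follows from a deterministic inequality, Proposition 8 below, and the $L^2$ risk of the forest. That inequality applies to any initial estimator. For the second forest, we have proved the rates of [1] only with regularization. Our counterexample is noiseless, and we leave open whether the unregularized forest attains them when $\sigma>0$.

## Appendix A. Estimating the Gradient Outer Product: Proof of Theorem 1 and Corollary 2

By Assumption 1, $\mu$ is comparable to Lebesgue measure on $K$. Let $r=\hat f-f$ on $K$ and $r=0$ elsewhere.

### A.1 Risk bound for the forest

Let $Z^0=\prod_{j}[-U_j^-,U_j^+]$, where the $U_j^\pm$ are independent standard exponential variables.

**Lemma 5** ([8, Propositions 1 and 2]). *In a Mondrian partition of $W$, the cell $Z_x$ has the law of $W\cap(x+Z^0/\lambda)$. In particular, $\mathbb E\operatorname{diam}(Z_x)^k\lesssim\lambda^{-k}$ for each fixed $k>0$. A cube of side $\ell$ meets, in positive volume, at most $(1+\lambda\ell)^d$ cells on average.*

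*Proof.* Follow only the box containing $x$. We can generate its cuts by letting points arrive on each axis at unit rate per unit length and discarding those that miss the current box. At time $\lambda$, the box is bounded by $W$ and by the nearest arrivals on either side of each $x_j$. The arrivals form independent Poisson processes of intensity $\lambda$, which gives the law of $Z_x$.

Let $Q$ be the intersection of the cube with $W$. The number of cells in question is $\int_Q\operatorname{vol}(Z_x\cap Q)^{-1}dx$, so its mean depends only on the laws of the individual cells $Z_x$. These laws are the same for the grid cut out by the $d$ Poisson processes, which has on average at most $(1+\lambda\ell)^d$ cells in $Q$. ∎

For a partition of $K$, let $\bar f(x)$ be the $\mu$-average of $f$ over $Z_x$. The next lemma is the standard variance bound for partitioning estimates [5, Chapter 4].

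**Lemma 6.** *For a fixed partition of $K$ with $k$ cells of positive mass, the tree estimate $\hat g$ satisfies*
$$\mathbb E\int\big[(\hat g-\bar f)^2+\mathbf 1_{\{N=0\}}\big]\,d\mu\lesssim k/n .$$

*Proof.* Given $N(x)\ge1$, the value $\hat g(x)$ is an average of $N(x)$ independent variables with mean $\bar f(x)$ and bounded variance. If $N(x)=0$, the integrand is bounded. Its expectation at $x$ is therefore $\lesssim\mathbb E[(N(x)+1)^{-1}]\le(n\mu(Z_x))^{-1}$, since $N(x)$ is binomial. Integrating over each cell gives $1/n$. ∎

**Lemma 7.** *For $\lambda\ge1$ and each $j$,*
$$\mathbb E\|r\|_2^2\lesssim\frac{\lambda^d}n+\frac1{\lambda^{2+2\gamma}}+\frac1{M\lambda^2},\qquad \mathbb E\operatorname{vol}(K\setminus E_j)\lesssim t+\frac{\lambda^d}{n}.$$

*Proof.* Let $Z_x$ have diameter $D$ and midpoint $c$. The conditional density of $\mu$ on $Z_x$ is $(1+O(D))/\operatorname{vol}(Z_x)$. Moreover, $f(y)-f(x)=\langle\nabla f(x),y-x\rangle+O(D^{1+\gamma})$ for $y\in Z_x$. Averaging over $y$ and using $D\le\sqrt d$ gives
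$$\bar f(x)-f(x)=\langle\nabla f(x),c-x\rangle+O(D^{1+\gamma}).$$
Indexing the trees by $m$, we obtain
$$r(x)=\frac1M\sum_m(\hat g_m-\bar f_m)(x)+\Big\langle\nabla f(x),\frac1M\sum_m(c_m-x)\Big\rangle+O\Big(\frac1M\sum_mD_m^{1+\gamma}\Big).$$
By Jensen's inequality and Lemmas 5 and 6, the first and last terms contribute $O(\lambda^d/n)$ and $O(\lambda^{-2-2\gamma})$ to $\mathbb E\|r\|_2^2$.

The middle term involves an average of $M$ independent vectors, each with second moment $O(\lambda^{-2})$. Its variance is thus $O(M^{-1}\lambda^{-2})$. Since $\mathbb E\min\{U_j^\pm/\lambda,a\}=(1-e^{-\lambda a})/\lambda$, the $j$th coordinate of $c-x$ has mean
$$\frac{e^{-\lambda x_j}-e^{-\lambda(1-x_j)}}{2\lambda}.$$
The square of this mean has integral $O(\lambda^{-3})$, and $\lambda^{-3}\le\lambda^{-2-2\gamma}$. This proves the first bound.

If $x\in K\setminus E_j$, then one of $x\pm te_j$ lies outside $K$ or in an empty cell of the first tree. Hence $\operatorname{vol}(K\setminus E_j)\le2t+2\operatorname{vol}\{N=0\}$, and Lemmas 5 and 6 give the second bound. If every tree must be occupied, a union bound multiplies the last term by $M$. ∎

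### A.2 Gradient estimation error

The next estimate is deterministic. Put $\eta=G-\nabla f$ on $K$, and
$$\Theta=t^{2\gamma}+\frac{\|r\|_2^2}{t^2}+\sum_j\operatorname{vol}(K\setminus E_j).$$

**Proposition 8.** *We have $\int|\eta|^2d\mu\lesssim\Theta$ and $\big\|\int\eta\,\nabla f^Td\mu\big\|\lesssim\Theta$.*

*Proof.* On $E_j$ both points $x\pm te_j$ lie in $K$, so $G_j=\mathbf 1_{E_j}\Delta_j(f+r)$. Thus, on $K$,
$$\eta_j=\Delta_jr+(\Delta_jf-\partial_jf)-\mathbf 1_{K\setminus E_j}\,\Delta_j(f+r).\tag{3}$$
Translation invariance gives $\|\Delta_jr\|_2\le\|r\|_2/t$. Also $|\Delta_jf-\partial_jf|\lesssim t^\gamma$ and $|\Delta_jf|\le L$. The first claim follows.

For the second, fix $j,k$ and let $v=p\,\partial_kf$ on $K$ and $v=0$ elsewhere. We must show that $|\int\eta_jv\,dx|\lesssim\Theta$. Write $\partial^\tau h(x)=h(x+\tau e_j)-h(x)$. The function $v$ is bounded and $\gamma$-Hölder on $K$. The set where exactly one of $x$ and $x+\tau e_j$ lies in $K$ has volume at most $2\tau$. Since $\gamma\le1/2$,
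$$\|\partial^\tau v\|_2^2\lesssim\tau^{2\gamma}+\tau\lesssim\tau^{2\gamma},\qquad 0<\tau\le2.\tag{4}$$
We integrate the three terms of (3) against $v$.

For the first term, summation by parts and (4) give
$$\Big|\int v\,\Delta_jr\Big|=\Big|\int r\,\Delta_jv\Big|\lesssim\|r\|_2\,t^{\gamma-1}\le t^{2\gamma}+\frac{\|r\|_2^2}{t^2}.$$

For the second, put $u=\partial_jf$. Then
$$\Delta_jf(x)-u(x)=\frac1{2t}\int_0^t\big[\partial^\tau u(x)-\partial^\tau u(x-\tau e_j)\big]\,d\tau ,$$
so summation by parts gives
$$\int(\Delta_jf-u)\,v\,dx=-\frac1{2t}\int_0^t\!\int\partial^\tau u\;\partial^\tau v\,dx\,d\tau=O(t^{2\gamma}).$$
Here we used $|\partial^\tau u|\lesssim\tau^\gamma$, the bound (4), and the bounded support of $\partial^\tau v$.

For the third, $|\Delta_j(f+r)|\le L+1+|\Delta_jr|^2$. Its contribution is therefore $\lesssim\operatorname{vol}(K\setminus E_j)+\|r\|_2^2/t^2$. ∎

### A.3 Proof of Theorem 1 and Corollary 2

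*Proof of Theorem 1.* Condition on the forest and write
$$GG^T=\Psi+\eta\eta^T,\qquad \Psi=\nabla f\nabla f^T+\eta\nabla f^T+\nabla f\,\eta^T .$$
By Proposition 8, $\int\Psi\,d\mu=H+O(\Theta)$, and each entry of $\Psi$ has second moment $O(1+\Theta)$. The average of $\Psi$ over $x_1,\dots,x_n$ therefore differs from $H$, in expected norm, by
$$O\big(\Theta+\sqrt{(1+\Theta)/n}\,\big)=O(\Theta+n^{-1/2}).$$
The average of $\eta\eta^T$ has expected norm at most $\int|\eta|^2d\mu\lesssim\Theta$. Hence
$$\mathbb E\|\hat H_n-H\|\lesssim\mathbb E\,\Theta+n^{-1/2}.$$
Lemma 7 now gives (1), because $t\le t^{2\gamma}$ and $n^{-1/2}\le n^{-1/3}\le\max\{t,1/(nt^2)\}$.

When $\lambda\asymp n^{1/(d+2+2\gamma)}$ and $M\gtrsim\lambda$, the right side of (1) is $\lesssim t^{2\gamma}+t^{-2}\lambda^{-2-2\gamma}$. In part 1, $t\asymp1/\lambda$ and this is $O(\lambda^{-2\beta})$. In part 2, $\gamma=1/2$ and $t\asymp\lambda^{-3/4}$, and it is $O(\lambda^{-3/4})$. ∎

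*Proof of Corollary 2.* The triangle inequality gives $\|A_n-A\|_{2,1}\le2d\,\|\hat H_n-H\|_{2,1}/\|H\|_{2,1}$, and this also holds when $\hat H_n=0$. All matrix norms are equivalent. ∎

## Appendix B. Proof of Theorem 3

Write $\epsilon=\epsilon_n$ and $T=A_n+\epsilon I$. By Theorem 1, Corollary 2 and Markov's inequality, $\|A_n-A\|\le\epsilon$ with probability at least $1-C\rho_n^\delta$. Work on this event. By Jensen's inequality it suffices to treat one tree.

*Bias.* If $Hz=0$, then $\int\langle\nabla f,z\rangle^2d\mu=0$, so $\langle\nabla f,z\rangle=0$ on $K$. Thus $\nabla f$ takes values in the range of $A$ on $K$, and $|f(y)-f(x)|\lesssim|A(y-x)|$ for $x,y\in K$. Since $A_n$ is positive semidefinite, $|Tz|\ge\epsilon|z|$ for every $z$. Therefore
$$|Az|\le|Tz|+2\epsilon|z|\le3|Tz|.$$
It follows that $|\bar f(x)-f(x)|$ is bounded by a constant times the diameter of the Mondrian cell of $Tx$. By Lemma 5, its mean square is $O((\lambda')^{-2})$.

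*Variance.* We have $(\lambda'\epsilon)^{d+2}\asymp n\epsilon^{s+2}\ge n\rho_n^{d+2}\ge1$, so $1/\lambda'\lesssim\epsilon$. Cover $TK$ by the cubes of a grid of mesh $1/\lambda'$ that meet it. These cubes lie within distance $O(\epsilon)$ of $AK$, a bounded subset of $S$. That neighborhood has volume $O(\epsilon^{d-s})$, so there are $O((\lambda')^d\epsilon^{d-s})$ cubes.

By Lemma 5, each cube meets at most $2^d$ cells on average. Since $T$ is invertible, every cell of positive mass is counted. Lemma 6 then bounds the variance term by $O((\lambda')^d\epsilon^{d-s}/n)=O((\lambda')^{-2})$. ∎

## Appendix C. Proof of Proposition 4

Put $b=(1,2)^T$, $w=(2,-1)^T$ and $\xi_i=4\pi\cdot2^{20^i}$, so that $\xi_{i+1}\asymp\xi_i^{20}$. Define the lacunary series
$$f(x)=\sum_{i\ge1}\xi_i^{-1-\beta}\sin(\xi_i\langle b,x\rangle).$$
Its gradient is bounded. It is $\beta$-Hölder because $\sum_i\xi_i^{-\beta}\min\{2,\xi_ih\}\lesssim h^\beta$, as one sees by splitting the sum at $\xi_i=1/h$. Since $f$ is not constant on $K$, we have $H\ne0$.

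Let $k\to\infty$ and choose $n$ so that $\xi_k\asymp\lambda^{0.9}$. By (2), $\lambda\lesssim\lambda'\lesssim\lambda^{1+\beta}$. We show that the second forest averages out the $k$th term of $f$.

Let $V$ be a uniform point of the random box $Z^0$. It is symmetric and has a density. Its characteristic function $\varphi$ is therefore real and continuous, with $\varphi(0)=1$, and tends to zero at infinity. For a symmetric matrix $B$, put
$$F_B(x)=\mathbb E f(x+BV)=\sum_i\xi_i^{-1-\beta}\varphi(\xi_iBb)\sin(\xi_i\langle b,x\rangle).$$

**Step 1: the first forest.** Let $F=F_{I/\lambda}$. We claim that
$$\mathbb E\int_K(\hat f-F)^2\,dx\lesssim\lambda^{-3}.\tag{5}$$

Write $q=n\operatorname{vol}(Z_x)$ and $D=\operatorname{diam}(Z_x)$. Since $\sigma=0$, the responses in $Z_x$ have variance $O(D^2)$. The proof of Lemma 6 and Young's inequality give
$$\mathbb E\big[(\hat g-\bar f)^2(x)\mid Z_x\big]\lesssim D^2/q+e^{-q}\lesssim D^6+q^{-3/2}.$$
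The $j$th side of $Z_x$ has length $a+a'$, where $a=\min\{U_j^-/\lambda,x_j\}$ and $a'=\min\{U_j^+/\lambda,1-x_j\}$ are independent. We have $(a+a')^{-3/2}\le(aa')^{-3/4}$ and $\mathbb E a^{-3/4}\lesssim\lambda^{3/4}+x_j^{-3/4}$, with the analogous bound for $a'$. Hence $\mathbb E\int_Kq^{-3/2}dx\lesssim(\lambda^2/n)^{3/2}\le\lambda^{-3}$. Also $\mathbb E D^6\lesssim\lambda^{-6}$.

The average of the $\bar f_m(x)$ has variance $O(M^{-1}\lambda^{-2})=O(\lambda^{-3})$. Its mean differs from $F(x)$ only through the event that $x+Z^0/\lambda$ leaves $K$. By Cauchy–Schwarz, the difference is $O(\lambda^{-1}e^{-\lambda\operatorname{dist}(x,\partial K)/2})$, whose square has integral $O(\lambda^{-3})$. This proves (5).

**Step 2: the estimated matrix.** Let $\Gamma=(\Delta_1F,\Delta_2F)^T$, which is bounded, and put $H^*=\int_K\Gamma\Gamma^Tdx$. On $K$,
$$G_j-\Gamma_j=\mathbf 1_{E_j}\Delta_j\big((\hat f-F)\mathbf 1_K\big)-\mathbf 1_{K\setminus E_j}\Gamma_j .$$
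By (5) and Lemma 7, $\mathbb E\int_K|G-\Gamma|^2\lesssim\lambda^{-1}$, under either reading of $E_j$. Cauchy–Schwarz and the variance of a sample mean give $\mathbb E\|\hat H_n-H^*\|\lesssim\lambda^{-1/2}$. So $\|\hat H_n-H^*\|\le\lambda^{-0.47}$ with probability tending to one. Work on this event.

Put $\omega_i=\xi_i/\lambda$ and $g(\omega)=\omega^{-1}(\sin\omega,\sin2\omega)^T$. The functions $\cos(\xi_i\langle b,x\rangle)$ are orthogonal on $K$, so
$$H^*=\frac12\sum_i\xi_i^{-2\beta}\varphi(\omega_ib)^2\,g(\omega_i)g(\omega_i)^T .$$
The function $g$ is bounded. As $\omega\to0$,
$$\langle g(\omega),b\rangle\to5,\qquad\langle g(\omega),w\rangle=\frac{2\sin\omega\,(1-\cos\omega)}{\omega}\sim\omega^2 .$$

The terms with $i>k$ sum to $O(\xi_k^{-40\beta})=O(\lambda^{-1})$. For $i<k$ we have $\omega_i^2\lesssim\lambda^{-1}$, so these terms contribute $O(\lambda^{-1})$ to $b^TH^*w$ and $w^TH^*w$. The term $i=1$ keeps $b^TH^*b$ bounded away from zero. For $i=k$, we have $\xi_k^{-2\beta}\asymp\lambda^{-0.05}$ and $\omega_k\asymp\lambda^{-0.1}$. Therefore
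$$b^T\hat H_nb\asymp1,\qquad b^T\hat H_nw\asymp\lambda^{-0.25},\qquad w^T\hat H_nw\asymp\lambda^{-0.45}.$$
It follows that $\det\hat H_n\asymp\lambda^{-0.45}$. Inverting in the orthogonal basis $b,w$ gives
$$\|A_n^{-1}\|\asymp\lambda^{0.45},\qquad|A_n^{-1}b|\gtrsim\lambda^{0.2}.$$

**Step 3: the second forest.** Condition on $A_n$ and let $B=A_n^{-1}/\lambda'$. Then
$$\|B\|\lesssim\lambda^{-0.55},\qquad|\xi_kBb|\gtrsim\lambda^{0.1-\beta}\to\infty .$$
By Lemma 5, the cell of $x$ in the original coordinates has the law of $K\cap(x+BZ^0)$.

Let $x\in Q=[1/4,3/4]^2$. The set $x+BZ^0$ leaves $K$ with probability smaller than any power of $1/\lambda$. Since $\mathbb E[1/\operatorname{vol}(Z^0)]=1$, the probability that it stays in $K$ and contains no data is at most
$$\frac1{n\det B}\lesssim\frac{(\lambda')^2}{n}\lesssim\lambda^{-2}.$$
In an occupied cell, the tree estimate has mean equal to the average of $f$ over the cell. Consequently, the conditional mean of $\hat f_{A_n}$ is $F_B+O(\lambda^{-2})$, uniformly on $Q$.

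The functions $\sin(\xi_i\langle b,x\rangle)$ are orthogonal on $Q$, each with squared norm $1/8$. By Jensen's inequality,
$$\mathcal R(A_n)^{1/2}\ge8^{-1/2}\,\xi_k^{-1-\beta}\,\big|1-\varphi(\xi_kBb)\big|-O(\lambda^{-2}).$$
Since $\varphi(\xi_kBb)\to0$, we conclude that $\mathcal R(A_n)\gtrsim\xi_k^{-2-2\beta}\asymp\lambda^{-1.85}$. ∎
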